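\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\vk}{\mathbf k}
\newcommand{\vq}{\mathbf q}
\newcommand{\ve}{\mathbf e}
\newcommand{\vn}{\mathbf n}
\newcommand{\vb}{\mathbf b}
\newcommand{\vx}{\mathbf x}
\newcommand{\vv}{\mathbf v}

\title{\Large\bf Exact dynamo criteria and critical dimensions\\ in isotropic random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the growth of the mean magnetic energy in an incompressible Kraichnan--Kazantsev flow with an arbitrary isotropic spectrum, at any Prandtl number and for a field of any form degree. The equations are not approximated. We give criteria for the dynamo effect in terms of the logarithmic slope of the structure function. For a vector field, no spectrum gives a dynamo when $d\ge9$, and every smooth spectrum gives one at small resistivity when $3\le d\le8$. For power law spectra we obtain the phase diagram in roughness and Prandtl number, and the asymptotics of the growth rates with their constants. In three dimensions and at zero Prandtl number, the rate near the threshold $\xi=1$ is asymptotic to $\exp\bigl(-2-2\gamma_E-\pi/\sqrt{3(\xi-1)}\bigr)$. Finally we settle a conjecture of Gruzinov, Cowley and Sudan on time-correlated flows. It is true for $d=3$ and false for $4\le d\le8$, and there are isotropic time-correlated dynamos in every dimension $d\ge3$.
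\end{abstract}

\section{Introduction}

A turbulent conducting fluid amplifies a weak magnetic field if stretching wins over diffusion. The Kraichnan--Kazantsev model is the standard setting in which the outcome can be computed. The field is passive and obeys
\begin{equation}\label{ind}
\partial_t\mathbf B+\vv\cdot\nabla\mathbf B-\mathbf B\cdot\nabla\vv=\kappa\Delta\mathbf B,\qquad\nabla\cdot\mathbf B=0
\end{equation}
in $\RR^d$, in the Stratonovich sense, with $d\ge3$ and $\kappa>0$. The velocity is a centered Gaussian field with
\begin{equation}\label{cov}
\langle v_i(t,\vx)v_j(t',\vx')\rangle=\delta(t-t')\,\frac d{d-1}\int e^{i\vq\cdot(\vx-\vx')}\Bigl(\delta_{ij}-\frac{q_iq_j}{q^2}\Bigr)\mu(d\vq).
\end{equation}
The spectrum $\mu$ is any nonzero rotation invariant measure on $\RR^d\setminus\{0\}$ with $\int\min(1,q^2)\,d\mu<\infty$. We write $\mu(dq)$ for its radial distribution. We put $D=\int d\mu$ and $\Omega=\int q^2d\mu$, and call $\mu$ \emph{regular} if both are finite. The classical choice $\mu(dq)\propto q^{-1-\xi}dq$, with roughness $0<\xi<2$, is a limit of regular spectra. By a dynamo we always mean exponential growth of the mean energy.

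Kazantsev \cite{Kaz} found the threshold $\xi=1$ in three dimensions; see also \cite{Ver,Vin}. Gruzinov, Cowley and Sudan \cite{GCS} found that linear flows are dynamos for $3\le d\le8$. They conjectured that this does not depend on the time correlations.

Arponen and Horvai \cite{AH} treated rough flows in dimension $d$, by replacing the coefficients of the equation with power laws in three ranges. They found a critical exponent $\xi^*(d)$ at small Prandtl number $P$, and confirmed it for the exact equation at $P=0$. At large $P$ they found a dynamo for every $\xi$ if $3\le d\le8$. They also estimated the growth rate near $\xi^*$ and near $2$, up to undetermined constants. They left open the independence of the cutoffs, the existence of exceptional modes below $\xi^*$, the critical Reynolds number, and a firm derivation of their estimates.

Large Prandtl numbers were also studied by asymptotic matching in \cite{SBK}. The thresholds were extended to compressible power laws in \cite{MMV}, and critical Reynolds numbers and growth rates were computed numerically for particular spectra in \cite{Vin,BC,MMV,Kit}. On the rigorous side, Bagnara, Grotto and Maurelli \cite{BGM} proved regularization for a power law spectrum below $\xi^*$. The recent fast dynamos of \cite{CSV,Row} are specially constructed flows on the three-torus and do not address these thresholds.

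We solve the exact problem, and we prove the following.

\medskip
\textbf{1)} For an arbitrary spectrum, the dynamo effect is controlled by the local slope of the structure function (Theorem~\ref{t:slope}). The critical dimensions are the same for all spectra, and the growth rate never exceeds its value for the linear flow (Theorem~\ref{t:dim}). These results hold for closed forms of every degree, with an explicit critical exponent.

\textbf{2)} For power laws with a viscous cutoff, the dynamo region is $\{\xi>\xi^*\}\cup\{P>P_c(\xi)\}$, with $0<P_c<\infty$ (Theorem~\ref{t:phase}).

\textbf{3)} We find the asymptotics of all growing modes near $\xi^*$ and near $2$, including the constants. At $P=P_c(\xi^*)$ the exponent of the leading essential singularity is halved (Theorem~\ref{t:asym}).

\textbf{4)} The conjecture of \cite{GCS} holds only in three dimensions (Theorem~\ref{t:gcs}).

\medskip
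In Section 2 the equation for the two-point function is turned into a quadratic form on the line. Section 3 relates this form to the energy and to a Riccati equation. Section 4 treats the dynamo effect, and Section 5 treats finite Reynolds numbers and finite correlation times. The longer computations are in the appendices.

\subsection{The structure function and its slope}

Let $\vartheta$ be the angle between a uniform unit vector and a fixed axis. Comparing the densities $\sin^{d-2}\vartheta$ and $\sin^d\vartheta$ gives, for any function $h$,
\begin{equation}\label{lift}
\frac d{d-1}\langle h(\vartheta)\sin^2\vartheta\rangle_{S^{d-1}}=\langle h(\vartheta)\rangle_{S^{d+1}}.
\end{equation}
Put $f(y)=\langle\cos(y\cos\vartheta)\rangle_{S^{d+1}}$. By \eqref{lift}, the longitudinal structure function plus the molecular contribution, and its logarithmic slope, are
\begin{equation}\label{a}
a(r)=2\kappa+\int\bigl(1-f(qr)\bigr)\mu(dq),\qquad\eta=\frac{r\,\partial_ra}{a}.
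\end{equation}

\begin{lemma}\label{l:slope}
We have $|r\partial_ra|\le2(a-2\kappa)$. In particular $|\eta|\le2$, and $\eta\to0$ as $r\to0$. Also $a=o(r^2)$ as $r\to\infty$. If $\Omega<\infty$ and $s=\Omega/(2d+4)$, then $|\partial_ra|\le2sr$, and $\partial_ra\sim2sr$ as $r\to0$.
\end{lemma}

\begin{proof}
Projecting $S^{d+1}$ on three coordinates shows that $f(y)$ is an average of functions $j(cy)$, where $j(y)=\sin y/y$ and $0\le c\le1$. We have $yj'=\cos y-j$. So $|yj'|\le2(1-j)$ is equivalent to the two inequalities $j+\cos y\le2$ and $3j\le2+\cos y$. The first is obvious. The second holds because $y-3\sin y/(2+\cos y)$ has derivative $(1-\cos y)^2/(2+\cos y)^2$. Hence $|yf'|\le2(1-f)$. Moreover $|f'(y)|\le y/(d+2)$, with asymptotic equality at $0$. The claims follow by dominated convergence.
\end{proof}

\subsection{The degree of the field}

A solenoidal vector field is the same thing as a closed $(d-1)$-form. More generally, let $B$ be a closed form of degree $d-p$, where $1\le p\le d-2$, and let
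\begin{equation}\label{form}
\partial_tB+\mathcal L_\vv B=\kappa\Delta B,
\end{equation}
with $\mathcal L_\vv$ the Lie derivative. The case $p=1$ is \eqref{ind}. The case $p=d-2$ is the magnetic two-form of Maxwell's theory. We use the constants
\begin{equation}
\theta=\frac p{d-1},\qquad m=(d-1)\theta(1-\theta),\qquad\sigma^2=m^2+d\,\theta(1-\theta),
\end{equation}
and the polynomial
\begin{equation}\label{U}
U(\xi)=\Bigl(\frac d2-m\xi\Bigr)^2-\sigma^2\xi^2=\frac{d^2}4-d\,\theta(1-\theta)\,\xi(\xi+d-1).
\end{equation}
The \emph{critical exponent} is its positive root $\xi^*=d/(2m+2\sigma)$, that is,
\begin{equation}\label{xistar}
4p(d-1-p)\,\xi^*(\xi^*+d-1)=d(d-1)^2 .
\end{equation}
For $p=1$ this is the exponent of \cite{AH}. It is unchanged under $p\mapsto d-1-p$. We always have $\xi^*\ge1$, with equality exactly in the self-dual case $d=2p+1$. Kazantsev's value is the first of these cases. For $\xi>\xi^*$ we write $\omega=\sqrt{-U(\xi)}$.

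\section{Equations of motion}

Let $\mu$ be regular, and let the seed $B(0)\neq0$ be closed and square integrable. Let $\EE_t(d\vk)=\langle|\hat B(t,\vk)|^2\rangle d\vk$ be the energy spectrum, and set
\[
H(t,r)=\int f(kr)\,\EE_t(d\vk).
\]
Then $H(t,0)=\langle\|B(t)\|^2\rangle$. For $p=1$, $H$ is proportional to the longitudinal two-point function, integrated over positions and averaged over directions. We regard $H$ and $a$ as radial functions on $\RR^{d+2}$, with Laplacian $\Delta$. Appendix~\ref{A} shows that
\begin{equation}\label{M}
\partial_tH=\mm H:=\theta\,\Delta(aH)+(1-\theta)\,a\,\Delta H+m\,(\Delta a)H .
\end{equation}
For $p=1$ this is Kazantsev's equation in $d$ dimensions \cite{SBK,AH}.

Put $w=a^{2\theta-1}$ and $\beta=m+\theta$. Then
\[
w\mm H=\nabla\cdot(a^{2\theta}\nabla H)+\beta w(\Delta a)H,
\]
so $\mm$ is symmetric in $L^2(w)$. We integrate by parts and use $\beta(\beta+1-2\theta)=\sigma^2$ to get
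\[
-\int wH\mm H=\int\frac{a^{2\theta}}{r^2}\Bigl[(r\partial_rH+\beta\eta H)^2-\sigma^2\eta^2H^2\Bigr].
\]
Now set $x=\log r$ and $H=r^{-d/2}a^{-\theta}\psi(x)$. Primes on $\psi$, $\eta$ and $u$ will denote derivatives in $x$. Up to the area of the unit sphere, $-\int wH\mm H$ and $\int wH^2$ become
\begin{equation}\label{Q}
\QQ[\psi]=\int_\RR\Bigl[(\psi'-W\psi)^2-\sigma^2\eta^2\psi^2\Bigr]dx,\qquad\mathcal N[\psi]=\int_\RR\rho\,\psi^2dx,
\end{equation}
where
\[
W=\frac d2-m\eta,\qquad\rho=\frac{r^2}a .
\]
Since $m\le(d-1)/4$, Lemma~\ref{l:slope} gives $W\ge1/2$. Expanding the square,
\begin{equation}\label{Q2}
\QQ[\psi]=\int_\RR\bigl[\psi'^2+2m\eta\psi\psi'+U(\eta)\psi^2\bigr]dx .
\end{equation}
When $\eta$ is differentiable, the equation $\mm H=zH$ reads
\begin{equation}\label{schr}
\psi''=(V+z\rho)\psi,\qquad V=U(\eta)-m\eta'.
\end{equation}

\section{Spectrum}

The forms \eqref{Q} make sense for every $\mu$, regular or not. We define
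\begin{equation}\label{gamma}
\gamma_n=\sup_{\substack{L\subset C_c^\infty(\RR)\\\dim L=n}}\ \inf_{\psi\in L\setminus\{0\}}\frac{-\QQ[\psi]}{\mathcal N[\psi]},\qquad\gamma=\gamma_1 .
\end{equation}
Since $\rho\to\infty$ as $x\to\infty$, translating test functions to the right gives $\gamma_n\ge0$. Thus $\gamma>0$ exactly when $\QQ$ takes a negative value.

For $z>0$, the integrand of $\QQ+z\mathcal N$ in the form \eqref{Q2} is at least
\begin{equation}\label{coer}
\tfrac12\psi'^2+\bigl(U(\eta)-2m^2\eta^2+z\rho\bigr)\psi^2 .
\end{equation}
By Lemma~\ref{l:slope}, the bracket exceeds $1$ outside a compact interval. So the positive $\gamma_n$ are isolated eigenvalues, which we call the growing modes. By Sturm's oscillation theorem \cite{Har}, the number of $\gamma_n>z\ge0$ equals the number of zeros of the solution of \eqref{schr} that decays at $-\infty$.

The next two statements show that $\gamma$ is the physical growth rate. They are proved in Appendix~\ref{B}.

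\begin{proposition}\label{p:energy}
Let $\mu$ be regular. For every nonzero closed seed in $L^2$,
\[
\limsup_{t\to\infty}\frac1t\log\langle\|B(t)\|^2\rangle\le\gamma .
\]
If $\gamma>0$, the limit exists and equals $\gamma$.
\end{proposition}

\begin{proposition}\label{p:cut}
Let $\mu$ be arbitrary. If $0\le\chi_j\le1$, $\chi_j\to1$ pointwise and $\kappa_j\to\kappa>0$, then $\gamma(\chi_j\mu,\kappa_j)\to\gamma(\mu,\kappa)$. Moreover $\gamma$ is nonincreasing in $\kappa$.
\end{proposition}

In particular, removing the viscous and infrared cutoffs gives the same growth rate whatever their shapes.

The sign of $\QQ$ is decided by a first order equation. Define
\begin{equation}\label{R}
R_\eta(u)=u^2-du+2m\eta u+\sigma^2\eta^2=\Bigl(u-\frac d2+m\eta\Bigr)^2-U(\eta).
\end{equation}
For $u\ge0$ we have $R_\eta(u)\le R_{|\eta|}(u)$, and $R_\eta(u)$ is convex and increasing in $\eta\ge0$. For $0\le u\le d$ we have $R_0(u)\le0$. Therefore
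\begin{equation}\label{conv}
R_\eta(u)\le\frac{|\eta|}\xi R_\xi(u)\qquad\text{if }|\eta|\le\xi\text{ and }0\le u\le d .
\end{equation}

\begin{lemma}\label{l:ric}
(a) For every $C^1$ function $u$, we have $\QQ[\psi]\ge\int\bigl(u'-R_\eta(u)\bigr)\psi^2dx$.

(b) If $\gamma=0$, then $u'=R_\eta(u)$ has a solution on all of $\RR$. Every such solution satisfies $u\ge0$, and also $u\le d$ if $\eta\ge0$ everywhere.
\end{lemma}

\begin{proof}
For (a), expand $\int(\psi'-W\psi+u\psi)^2\ge0$ and integrate $2u\psi\psi'$ by parts.

For (b), Jacobi's criterion \cite{Har} says that a nonnegative $\QQ$ has a positive solution $\psi$ of its Euler--Lagrange equation. Then $u=W-\psi'/\psi$ solves $u'=R_\eta(u)$. Where $u<0$ we have $u'\ge u^2$, because $W>0$, and so $u$ would blow up to the left. If $\eta\ge0$ and $u>d$, then $u'\ge u(u-d)$, and $u$ would blow up to the right.
\end{proof}

\section{Dynamo effect}

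\subsection{Arbitrary spectrum}

For $\xi^*<\xi\le2$ define
\begin{equation}\label{ell}
\ell(\xi)=\int_0^d\frac{du}{R_\xi(u)}=\frac1\omega\Bigl(\arctan\frac{d+2m\xi}{2\omega}+\arctan\frac{d-2m\xi}{2\omega}\Bigr).
\end{equation}

\begin{theorem}\label{t:slope}
Let $\mu$ and $\kappa>0$ be arbitrary. In (ii) and (iii) let $\xi^*<\xi\le2$.

(i) If $|\eta|\le\xi^*$ everywhere, then $\gamma=0$.

(ii) If $|\eta|\le\xi$ everywhere and $\int|\eta|\,dx\le\xi\ell(\xi)$, then $\gamma=0$.

(iii) If $\eta\ge0$ everywhere, and $\eta\ge\xi$ on an $x$-interval longer than $\ell(\xi)$, then $\gamma>0$.
\end{theorem}

\begin{proof}
(i) Take the constant $u=d/2-m\xi^*=\sigma\xi^*>0$ in Lemma~\ref{l:ric}(a). Then $R_\eta(u)\le R_{\xi^*}(u)=0$.

(ii) Define $u(x)\in[0,d]$ by $\int_0^{u(x)}dv/R_\xi(v)=\xi^{-1}\int_{-\infty}^x|\eta|$. By \eqref{conv}, $u'\ge R_\eta(u)$, and Lemma~\ref{l:ric}(a) applies.

(iii) If $\gamma=0$, Lemma~\ref{l:ric}(b) gives a solution with values in $[0,d]$. On the interval it satisfies $u'\ge R_\xi(u)>0$. So the interval has length at most $\ell(\xi)$.
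\end{proof}

For a slope equal to $\xi$ on one interval and to zero elsewhere, conditions (ii) and (iii) are complementary. Thus $\ell$ is optimal as a condition on the slope alone.

\begin{theorem}\label{t:dim}
(i) If $8p(d-1-p)(d+1)\le d(d-1)^2$, then $\gamma=0$ for every spectrum and every $\kappa$.

(ii) Otherwise, for every spectrum with $\Omega<\infty$ and every $n$,
\[
\gamma\le\gamma_B:=\frac{|U(2)|\,\Omega}{2d+4},\qquad\lim_{\kappa\to0}\gamma_n=\gamma_B .
\]
There is $\kappa_c\in(0,\infty]$ such that $\gamma>0$ exactly when $\kappa<\kappa_c$. It is finite if $D<\infty$.

For $p=1$ and for $p=d-2$, case (i) is $d\ge9$ and case (ii) is $3\le d\le8$.
\end{theorem}

\begin{proof}
By \eqref{xistar}, the condition in (i) says that $\xi^*\ge2$. So (i) follows from Lemma~\ref{l:slope} and Theorem~\ref{t:slope}(i).

In case (ii), $U(2)<0$. Take $u=d/2-2m$, so that $R_2(u)=|U(2)|$. Lemma~\ref{l:slope} gives $|\eta|\le2s\rho$. By \eqref{conv}, $R_\eta(u)\le s|U(2)|\rho$, and Lemma~\ref{l:ric}(a) gives $\gamma\le\gamma_B$.

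For the limit, fix a finite dimensional space of test functions and translate it by $\frac14\log\kappa$. As $\kappa\to0$, we have $\eta\to2$ and $s\rho\to1$ uniformly on the supports. The quotient in \eqref{gamma} therefore tends to $s\bigl(|U(2)|-\|\psi'\|^2/\|\psi\|^2\bigr)$. Wide test functions make the last term arbitrarily small.

The existence of $\kappa_c$ now follows from Proposition~\ref{p:cut}. Finally $|\eta|\le2D/\kappa$, so Theorem~\ref{t:slope}(i) applies at large $\kappa$ when $D<\infty$.
\end{proof}

The upper critical dimension thus belongs to the degree of the field. Forms with $p=\lfloor(d-1)/2\rfloor$ fall under case (ii) in every dimension $d\ge3$.

\subsection{Finite Prandtl number}

For the rest of this section we assume $\xi^*<2$ and consider the model of \cite{AH}. We choose units in which $2\kappa=1$ and
\begin{equation}\label{model}
\mu(dq)=c_\xi\,F(P^{1/\xi}q)\,q^{-1-\xi}dq,
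\end{equation}
with $c_\xi$ such that $a=1+r^\xi$ when $P=0$. The cutoff $F$ is smooth, nonincreasing and rapidly decaying, with $F(0)=1$ and $F'(0)=0$. The viscous scale is $l_\nu=P^{1/\xi}$. Our $P$ differs from the Prandtl number of \cite{AH} by a constant factor. After rescaling $r$ by $l_\nu$, varying $P$ amounts to varying $\kappa\propto1/P$ in a fixed flow.

Integration by parts in $q$ gives
\begin{equation}\label{g}
\eta=\xi+\frac{g-\xi}a,\qquad g:=r\partial_ra-\xi(a-1)=Pc_\xi\int\bigl(1-f(qr/l_\nu)\bigr)|F'(q)|\,q^{-\xi}dq .
\end{equation}
Thus $\eta>0$ and $0\le g\le2PJ$, where $J=c_\xi\int|F'|q^{-\xi}dq<\infty$. Also $|r\partial_rg|\le2g$. Since $1-F=O(q^2)$, we have $a=r^\xi+O(1)$. With $\delta=2-\xi$ it follows that
\begin{equation}\label{tails}
\begin{aligned}
&V=U(\xi)+O(e^{-\xi x}),\quad\rho=e^{\delta x}\bigl(1+O(e^{-\xi x})\bigr)&&(x\to+\infty),\\
&V=d^2/4+O(e^{\xi x})&&(x\to-\infty).
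\end{aligned}
\end{equation}

\begin{theorem}\label{t:phase}
If $\xi>\xi^*$, there are infinitely many growing modes for every $P\ge0$. If $\xi\le\xi^*$, there are finitely many, and there is $P_c(\xi)$ with $\xi/(2J)\le P_c(\xi)<\infty$ such that $\gamma>0$ exactly when $P>P_c(\xi)$.
\end{theorem}

\begin{proof}
By \eqref{tails}, solutions of \eqref{schr} with $z=0$ have infinitely many zeros if $U(\xi)<0$, and finitely many if $U(\xi)\ge0$. For $P>0$ we have $\Omega<\infty$, so Theorem~\ref{t:dim} gives a finite $P_c$. If $2PJ\le\xi\le\xi^*$, then $0<\eta\le\xi^*$ by \eqref{g}, and $\gamma=0$ by Theorem~\ref{t:slope}(i).
\end{proof}

This answers the question on exceptional modes in \cite{AH}. They exist in the physical dimension when $P>P_c$. They do not exist at $P=0$, where $\eta<\xi$. The proof of Theorem~\ref{t:slope}(i) does not require $d$ to be an integer, so the mode found in \cite{AH} at $d=2.125$ comes from the piecewise approximation. Note also that the positive spectrum is discrete at every finite $P$. The continuum described in \cite{AH} arises only in the limit $P\to\infty$.

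\subsection{Asymptotics for $\xi$ near $\xi^*$ and $2$}

At $\xi=\xi^*$, let $\psi_*$ be the solution of \eqref{schr} with $z=0$ and $\psi_*\sim e^{dx/2}$ at $-\infty$. By \eqref{tails}, $\psi_*=c_1x+c_0$ up to an exponentially small error as $x\to+\infty$. We show in Appendix~\ref{C} that $c_1>0$ when $P<P_c(\xi^*)$, and we then put $x_0=-c_0/c_1$. Below, $\gamma_E$ is Euler's constant, $\Psi$ is the digamma function, and $-\alpha_n$ is the $n$-th zero of the Airy function.

\begin{theorem}\label{t:asym}
Fix $n\ge1$.

(i) If $0\le P<P_c(\xi^*)$, then as $\xi\searrow\xi^*$,
\begin{equation}\label{efimov}
\gamma_n=\delta^2\exp\Bigl(-2\gamma_E-\delta x_0-\frac{n\pi\delta}\omega\Bigr)\bigl(1+o(1)\bigr).
\end{equation}
For $P=0$,
\begin{equation}\label{x0}
x_0=\frac1{\xi^*}\Bigl[\Psi\Bigl(\frac d{2\xi^*}+\theta\Bigr)+\Psi\Bigl(\frac d{2\xi^*}+1-\theta\Bigr)+2\gamma_E\Bigr].
\end{equation}

(ii) If $P=P_c(\xi^*)$, then $\log\gamma_n\sim-(n-\frac12)\pi\delta/\omega$ as $\xi\searrow\xi^*$.

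(iii) If $P=0$, then as $\xi\nearrow2$,
\[
\gamma_n=|U(2)|-\alpha_n\bigl(|U(2)|\,\delta\bigr)^{2/3}+O(\delta).
\]
\end{theorem}

The proof is in Appendix~\ref{C}. The geometric sequence \eqref{efimov} is of the kind familiar from inverse square potentials \cite{Efi}. For $d=3$ and $P=0$ we have $\omega^2=\frac34(\xi-1)(\xi+3)$ and $x_0=2$. Hence
\[
\gamma\sim e^{-2-2\gamma_E}\,e^{-\pi/\sqrt{3(\xi-1)}}\quad(\xi\searrow1),\qquad
\gamma=\tfrac{15}4-\alpha_1\bigl(\tfrac{15}4\delta\bigr)^{2/3}+O(\delta)\quad(\xi\nearrow2).
\]
Rates in the time unit of \cite{AH} are $d-1$ times ours. The estimate of \cite{AH} by the largest zero of a Bessel function amounts to \eqref{efimov} with $x_0=0$. Near the threshold in three dimensions it exceeds the true rate by the factor $e^2$.

\section{Some remarks and extensions}

\subsection{Finite magnetic Reynolds number}

Let $D<\infty$ and put $R_M=D/(2\kappa)$. If $a$ is increasing, then $\int\eta\,dx=\log(1+R_M)$. By Theorem~\ref{t:slope}(ii), a flow with $0\le\eta\le\xi$ can be a dynamo only if
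\begin{equation}\label{Rm}
R_M>e^{\xi\ell(\xi)}-1 .
\end{equation}
Near $\xi^*$ we have $\ell=\pi/\omega+O(1)$, and the bound has the right order.

\begin{proposition}
For the spectrum $\mu(dq)=q^{d+1}(1+q^2)^{-(d+2+\xi)/2}dq$, the critical $R_M$ lies between two positive constants times $e^{\pi\xi/\omega}$ as $\xi\searrow\xi^*<2$.
\end{proposition}

\begin{proof}
On $\RR^{d+2}$ this radial distribution has a density which is a mixture of Gaussians. So $a$ is increasing. Write $\mu=\chi(q)q^{-1-\xi}dq$, where $0\le\chi'=O(q^{-3})$. As in \eqref{g},
\[
r\partial_ra-\xi(a-2\kappa)=-\int(1-f(qr))\chi'q^{-\xi}dq\in[-Cr^2,0].
\]
Hence $\eta\le\xi$, and \eqref{Rm} gives the lower bound.

For the upper bound put $N=\xi^{-1}\log(1/\kappa)$. Since $a\ge cr^\xi$ for $r\le1$, we have $0\le\xi-\eta\le C(e^{-\xi(x+N)}+e^{\delta x})$ on $[-N,0]$. Take $\psi=\sin(\pi x/N)$ on this interval and zero outside. Then \eqref{Q2} gives
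\[
\QQ[\psi]=\frac N2\Bigl(\frac{\pi^2}{N^2}-\omega^2\Bigr)+O(N^{-2}),
\]
which is negative once $N>\pi/\omega+C'$.
\end{proof}

\subsection{Finite correlation time}

We now take $p=1$ and drop the assumption that the velocity is white in time. In \cite{GCS} the flow below the viscous scale is represented by randomly oriented linear deformations. Let $T$ be a positive diagonal matrix with determinant one. By Eq.~(21) of that paper, this deformation multiplies the spectrum $k^y$ by
\begin{equation}
G_T(y)=\bigl\langle|T\hat\vk|^{y+1}\,|T^{-1}\hat\vb|^{-(d+1)}\bigr\rangle,
\end{equation}
where the average is over orthonormal pairs $\hat\vk,\hat\vb$. The criterion for a dynamo there is $G_T(y)>1$ for all real $y$. For $T$ near the identity it holds exactly when $3\le d\le8$. The authors conjectured that in these dimensions it holds for every $T\ne I$, and checked this numerically for $d=3$. They also proposed that the critical dimensions are the same for all isotropic incompressible flows.

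To test the last statement we use a renovating flow, as in \cite{GB}. On each unit time interval let
\begin{equation}\label{ren}
\vv=\Lambda\,\ve\sin(\vn\cdot\vx+\varphi),
\end{equation}
where the orthonormal pair $\vn,\ve$ and the phase $\varphi$ are uniformly distributed and chosen afresh on each interval. This flow is incompressible and smooth in space. Its law is homogeneous, isotropic and mirror symmetric. Let $S=\{1\le k\le2\}$.

\begin{theorem}\label{t:gcs}
(i) If $d=3$, then $G_T(y)>1$ for all $T\ne I$ and all $y$.

(ii) If $d\ge4$, there are $T$ and $y$ with $G_T(y)<1$. Indeed $G_T(y)$ can be arbitrarily small.

(iii) For every $d\ge3$ there are $\Lambda$ and $\kappa_0>0$ such that, in the flow \eqref{ren}, every seed satisfies $\langle\|\mathbf B(j)\|^2\rangle\ge2^j\EE_0(S)$ for all $\kappa\le\kappa_0$ and $j=1,2,\dots$
\end{theorem}

\begin{proof}
Let $O$ be a Haar distributed orthogonal matrix with columns $\mathbf o_i$. Let $t_1,\dots,t_d>0$ be the diagonal entries of the triangular factor in the QR decomposition of $TO$. Define
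\[
\Phi(\lambda)=\Bigl\langle\prod_{i=1}^dt_i^{\lambda_i-(d-i)}\Bigr\rangle,\qquad\lambda\in\RR^d .
\]
This is Harish-Chandra's spherical function of $SL(d,\RR)$, and it is invariant under permutations of the $\lambda_i$ \cite[Ch.~IV, Thm.~4.3]{Hel}. It is unchanged when a common constant is added to the $\lambda_i$, because $\prod t_i=1$. Since $t_1=|T\mathbf o_1|$ and $t_d=1/|T^{-1}\mathbf o_d|$,
\begin{equation}\label{GPhi}
G_T(y)=\Phi(d+y,\,d-2,\dots,1,\,d+1).
\end{equation}

(i) We use the majorization argument for spherical functions; see \cite{MN} for its general form. If $T\ne I$, then $\Phi$ is strictly convex on the plane $\sum\lambda_i=0$. Indeed, taking $O$ to be a permutation matrix shows that the support of the vector $(\log t_i)$ contains all permutations of the diagonal of $\log T$, and these span the plane. So the Hessian of $\Phi$ is positive there.

By \eqref{GPhi}, $G_T(y)=\Phi(3+y,1,4)$. Two of these three numbers differ by $3$. After subtracting their mean, the largest is therefore at least $1$ and the smallest is at most $-1$. This says that $(1,0,-1)$ lies in the hexagon whose vertices are the permutations of the centered triple. It is not a vertex, since its entries differ by at most $2$. Symmetry and strict convexity give $G_T(y)>\Phi(1,0,-1)=\Phi(2,1,0)=1$.

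(ii) Exchanging the first and last arguments in \eqref{GPhi} gives
\[
G_T(y)=\bigl\langle|T\mathbf o_1|^2\,|T^{-1}\mathbf o_d|^{-(d+y)}\bigr\rangle .
\]
Take $T=\mathrm{diag}(L,\dots,L,L^{1-d})$ with $L>1$, and $d+y=3/4$. Then $|T\mathbf o_1|\le L$ and $|T^{-1}\mathbf o_d|\ge L^{d-1}|O_{dd}|$. Hence $G_T(y)\le L^{2-3(d-1)/4}\langle|O_{dd}|^{-3/4}\rangle$. The average is finite, and for $d\ge4$ the bound tends to zero as $L\to\infty$.

(iii) In one time step a wave $\vb e^{i\vk\cdot\vx}$, with $\vb\perp\vk$, becomes $\sum_je^{ij\varphi}\vb_je^{i(\vk+j\vn)\cdot\vx}$, where the $\vb_j$ do not depend on $\varphi$. Averaging over $\varphi$ removes the interference between different incident wave vectors. So it suffices to show that $\langle|\vb_1|^2\,1_S(\vk+\vn)\rangle\ge2$ for all $\vk\in S$ and all complex unit vectors $\vb\perp\vk$.

For $\kappa=0$, with $\phi=\vn\cdot\vx+\varphi$ and $\zeta=\Lambda\,\vk\cdot\ve$, the wave becomes
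\[
\bigl(\vb+\Lambda(\vn\cdot\vb)\,\ve\cos\phi\bigr)e^{i\vk\cdot\vx-i\zeta\sin\phi},
\qquad\text{so}\qquad
\vb_1=\frac{J_1(\zeta)}\zeta\bigl(\Lambda(\vn\cdot\vb)\ve-\zeta\vb\bigr),
\]
where $J_1$ is the Bessel function. Consider the event
\[
-\tfrac12\le\vn\cdot\hat\vk\le-\tfrac14,\qquad|\vn\cdot\vb|\ge\tfrac14,\qquad|\zeta|\le1 .
\]
The first condition implies $\vk+\vn\in S$. The first two have probability at least $c_d>0$, uniformly in $\vk$ and $\vb$. Given $\vn$, the vector $\ve$ is uniform on a sphere of dimension $d-2\ge1$, so the third has probability at least $c_d'/\Lambda$ for $\Lambda\ge1$. On this event $J_1(\zeta)/\zeta\ge7/16$, and thus $|\vb_1|\ge\frac7{16}(\Lambda/4-1)$.

The average is therefore at least $c\Lambda$ for large $\Lambda$. Fix $\Lambda$ so that it exceeds $4$. The ideal solution is smooth and the parameters $\vk,\vb,\vn,\ve$ range over a compact set. The $L^2$ estimate for the difference of the resistive and ideal solutions, over one period in $\phi$, shows that $\vb_1$ changes by $O(\kappa)$ uniformly. So the average exceeds $2$ for small $\kappa$.
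\end{proof}

\section{Conclusions}

For isotropic white-in-time flows, the existence of a dynamo is decided by the slope $\eta$ through the equation $u'=R_\eta(u)$. The range $3\le d\le8$ is independent of the spectrum. It does depend on the degree of the field and on the time correlations. For power laws, the conclusions of \cite{AH} on the existence of the dynamo hold for the exact equation. They extend to all Prandtl numbers, and the two growth rate estimates now have exact constants.

All our statements concern the mean energy, and we make no claim about growth in individual realizations. Parts (i) and (ii) of Theorem~\ref{t:gcs} concern the linear flow criterion, which is the form in which the conjecture was posed. Helical, compressible and anisotropic covariances are not covered.

\appendix
\section{PDE for the 2-point function}\label{A}

Let $\mu$ be regular. Write $\vv\,dt=\sum_j\vv_j\,dw_j$ with independent Brownian motions $w_j$. On closed forms $\mathcal L_\vv=\mathrm d\,\iota_\vv$, and an amplitude $\vb$ with wave vector $\vk$ is closed when $\vk\wedge\vb=0$. Below, $\ve$ runs over an orthonormal basis of $\vq^\perp$.

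The It\^o correction $\frac12\sum_j\mathcal L_{\vv_j}^2$ maps $\vb$ to
\[
-\frac d{2(d-1)}\int\mu(d\vq)\sum_\ve\vk\wedge\iota_\ve\bigl((\vk+\vq)\wedge\iota_\ve\vb\bigr)=-\frac D2\,\vk\wedge\iota_\vk\vb=-\frac D2k^2\vb .
\]
Here we used $\iota_\ve^2=0$ and $\ve\cdot\vq=0$. So the It\^o form of \eqref{form} is
\begin{equation}\label{ito}
dB=(\kappa+D/2)\Delta B\,dt-\sum_j\mathcal L_{\vv_j}B\,dw_j .
\end{equation}

By It\^o's isometry, the noise feeds energy from $\vk$ to $\vk+\vq$ at the rate $\frac d{d-1}\sum_\ve|(\vk+\vq)\wedge\iota_\ve\vb|^2\mu(d\vq)$. Integrate this against a radial function of $\vk+\vq$. The result is a Hermitian form in $\vb\in\hat\vk\wedge\Lambda^{d-1-p}(\vk^\perp)$. It is invariant under $O(d-1)$, which acts irreducibly on this space. By Schur's lemma it is a multiple of $|\vb|^2$, so we may average over any orthonormal basis.

Let $\vartheta$ be the angle between $\vk$ and $\vq$. Choose an orthonormal basis $\ve_2,\dots,\ve_d$ of $\vk^\perp$ with $\ve_2$ in the plane of $\vk$ and $\vq$. Take $\vb=\hat\vk\wedge\ve_I$, where $I$ is a uniformly chosen subset of $\{2,\dots,d\}$ of size $d-1-p$. There are three contributions to the sum over $\ve$.
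\begin{itemize}
\item The polarization $\ve_j$, $j\ge3$, gives $q^2\sin^2\vartheta$ if $j\in I$ and $2\notin I$, and zero otherwise. The mean number of such $j$ is $m$.
\item The polarization in the plane gives $|\vk+\vq|^2\sin^2\vartheta$ if $2\notin I$. This has probability $\theta$.
\item The same polarization gives $k^2\sin^2\vartheta$ if $2\in I$. This has probability $1-\theta$.
\end{itemize}
The rate per unit energy is thus
\[
\frac d{d-1}\sin^2\vartheta\,\bigl[mq^2+\theta|\vk+\vq|^2+(1-\theta)k^2\bigr]\mu(d\vq).
\]
For $d=3$ this is the known transfer kernel \cite{KA}. By \eqref{lift}, the factor in front of the bracket disappears if we replace $\mu$ and $\EE_t$ by the rotation invariant measures on $\RR^{d+2}$ with the same radial distributions. We do so from now on.

The total rate is $Dk^2+\beta\Omega$, so $\sum_j\|\mathcal L_{\vv_j}B\|^2=D\|\nabla B\|^2+\beta\Omega\|B\|^2$. Hence \eqref{ito} is coercive for $\kappa>0$. By \cite{KR} it has a unique solution that is continuous in $L^2$ and has $\int_0^t\langle\|\nabla B\|^2\rangle<\infty$. It\^o's formula gives
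\begin{equation}\label{spec}
\partial_t\EE=-(2\kappa+D)k^2\EE+m\,(q^2\mu)*\EE+\theta\,k^2(\mu*\EE)+(1-\theta)\,\mu*(k^2\EE).
\end{equation}
On $\RR^{d+2}$ the Fourier transforms of $\EE$ and $\mu$ are $H$ and $2\kappa+D-a$. Transforming \eqref{spec} gives \eqref{M}. For the total mass $|\EE|$ we get
\begin{equation}\label{mass}
\frac d{dt}|\EE|=\int(\beta\Omega-2\kappa k^2)\,d\EE .
\end{equation}

Iterating Duhamel's formula in \eqref{spec} produces a series of nonnegative terms. The remainders decrease to a nonnegative solution with zero initial value, which vanishes by \eqref{mass}. So $\EE_t$ is the sum of the series. It follows that $\EE_t$ is monotone in $\EE_0$ and nonincreasing in $\kappa$.

Moreover, for $t>0$ the support of $\EE_t$ contains that of $\mu^{*j}*\EE_0$ for every $j$. A sum of $j\ge2$ copies of a sphere is a ball of $j$ times its radius. So $\EE_t$ charges every neighborhood of the origin.

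\section{Growth of the energy and removal of cutoffs}\label{B}

\begin{proof}[Proof of Proposition~\ref{p:energy}]
For regular $\mu$, the function $a$ is bounded above and below, and $\Delta a$ is bounded and tends to zero at infinity. The function $H$ is bounded, and its first two derivatives are bounded by $C\int(1+k^2)d\EE_t$, which is locally integrable in time.

Let $\chi=(1+\epsilon^2r^2)^{-d}$, so that $|\nabla\chi|\le d\epsilon\chi$. Integration by parts and \eqref{gamma} give
\[
\frac12\frac d{dt}\int w\chi^2H^2=\int w\,\chi H\,\mm(\chi H)+\int a^{2\theta}|\nabla\chi|^2H^2\le(\gamma+C\epsilon^2)\int w\chi^2H^2 .
\]
Therefore
\[
\int e^{-k^2}d\EE_t=c\int He^{-r^2/4}\le C_\epsilon e^{(\gamma+C\epsilon^2)t}.
\]
By \eqref{mass}, $\frac d{dt}|\EE|\le-|\EE|+C\int e^{-k^2}d\EE$. The upper bound follows on letting $\epsilon\to0$.

Now let $\gamma>0$. The essential spectrum of $\mm$ lies in $(-\infty,0]$. So $\gamma$ has a positive radial eigenfunction $h$, which decays exponentially together with its gradient. The Fourier transform $\phi$ of $wh$ is continuous, with $|\phi|\le\phi(0)$ and $\phi(0)>0$. For every solution of \eqref{spec}, $\int\phi\,d\EE_t=\int wHh$ is proportional to $e^{\gamma t}$.

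Let $\EE'$ be the restriction of $\EE_1$ to a ball about the origin on which $\phi>0$. It is nonzero by Appendix~\ref{A}. Comparing with the solution that starts from $\EE'$ gives
\[
|\EE_{1+t}|\ge e^{\gamma t}\,\phi(0)^{-1}\int\phi\,d\EE' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cut}]
By dominated convergence, $\eta_j\to\eta$ and $\rho_j\to\rho$ locally uniformly. Fixed test functions give $\liminf\gamma(\chi_j\mu,\kappa_j)\ge\gamma$.

Suppose that $\gamma(\chi_j\mu,\kappa_j)>z>\gamma$ along a subsequence. Choose $\psi_j$ of unit norm in $L^2(dx)$ with $\QQ_j[\psi_j]+z\mathcal N_j[\psi_j]\le0$. Since $a_j-2\kappa_j\le a-2\kappa$, Lemma~\ref{l:slope} shows that the bracket in \eqref{coer} exceeds $1$ outside a compact interval $K$ independent of $j$. Hence
\[
\tfrac12\|\psi_j'\|^2+1\le C\int_K\psi_j^2 .
\]
A subsequence converges weakly in $H^1$ to some $\psi\ne0$. The integrands are nonnegative outside $K$, so lower semicontinuity gives $\QQ[\psi]+z\mathcal N[\psi]\le0$. This contradicts $z>\gamma$.

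For regular $\mu$, monotonicity in $\kappa$ follows from that of $\EE_t$ and Proposition~\ref{p:energy}. The general case follows by truncation.
\end{proof}

\section{Proof of the asymptotic formulae}\label{C}

\subsection{The zero mode at $\xi^*$}

For $P=0$ put $\tau=e^{\xi x}/(1+e^{\xi x})$. Then $\eta=\xi\tau$, $\eta'=\xi^2\tau(1-\tau)$, and
\begin{equation}\label{V0}
V+z\rho=(1-\tau)\Bigl(\frac{d^2}4+\theta(1-\theta)\xi^2\tau\Bigr)+\tau\bigl(ze^{\delta x}+U(\xi)\bigr).
\end{equation}
Take $\xi=\xi^*$, $z=0$ and $c=d/(2\xi^*)$. Equation \eqref{schr} becomes
\[
\tau\partial_\tau\bigl(\tau(1-\tau)\partial_\tau\psi\bigr)=\bigl(c^2+\theta(1-\theta)\tau\bigr)\psi .
\]
Comparing coefficients of power series gives
\[
\psi_*=\tau^c\,{}_2F_1(c+\theta,\,c+1-\theta;\,2c+1;\,\tau).
\]
For $p=1$ a hypergeometric zero mode was found in \cite{AH}. As $\tau\to1$, by \cite[Eq.~15.8.10]{DLMF},
\[
{}_2F_1(A,B;A+B;\tau)=\frac{\Gamma(A+B)}{\Gamma(A)\Gamma(B)}\bigl[-\log(1-\tau)-2\gamma_E-\Psi(A)-\Psi(B)+o(1)\bigr].
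\]
Since $-\log(1-\tau)=\xi^*x+o(1)$, this gives $c_1>0$ and \eqref{x0}.

Now let $0<P\le P_c=P_c(\xi^*)$. Then $\gamma=0$, so $\psi_*>0$ and $c_1\ge0$. If $c_1=0$, then $c_0>0$. The conditions $\psi_*>0$ and $c_1>0$ together persist under small changes of $P$, because \eqref{tails} is locally uniform in $P$. Hence $c_1=0$ at $P_c$.

We claim that $c_1>0$ for $P<P_c$. Use the variable $x=\log(r/l_\nu)$, in which $\eta$ is strictly increasing in $P$. Let $u_P=W_P-\psi_*'/\psi_*$, which is nonnegative by Lemma~\ref{l:ric}. The difference $Y=u_{P_c}-u_P$ satisfies
\[
Y'=(u_{P_c}+u_P-2W_{P_c})\,Y+\bigl[R_{\eta_{P_c}}(u_P)-R_{\eta_P}(u_P)\bigr],
\]
and the last bracket is positive. At $-\infty$, $Y$ tends to $0$ and its coefficient tends to $-d$. So $Y>0$ everywhere. If $c_1$ vanished at $P$ too, then both $Y$ and its coefficient would decay exponentially at $+\infty$. But a positive solution with an integrable coefficient and a positive source cannot tend to zero. This proves the claim.

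\subsection{Roughness near $\xi^*$}

We count the zeros of the solution $\psi\sim e^{dx/2}$ of \eqref{schr}. Take $z=e^{-\lambda/\omega}$, with $\lambda$ in a fixed compact subset of $(0,\infty)$, and put $X=\omega^{-1/4}$.

Differentiating \eqref{a} and \eqref{g} in $\xi$ gives $|\partial_\xi V|\le C\min(1,e^{x/2})$ near $\xi^*\ge1$. Also $\xi-\xi^*=O(\omega^2)$. So on $(-\infty,X]$ the function $V+z\rho$ differs from the potential at $\xi^*$ by $O(\omega^2\min(1,e^{x/2}))$.

On $x\le0$, variation of constants gives a relative error $O(\omega^2)$ in $\psi$ and $\psi'$. On $[0,X]$ the unperturbed solutions are $O(1+x)$ with bounded derivatives. The Green kernel is $O(X)$, with a bounded derivative. Hence on $[0,X]$
\[
\psi=\psi_*+O(\omega^2X^3),\qquad\psi'=\psi_*'+O(\omega^2X^2).
\]
In particular $\psi$ has no zero in $(-\infty,X]$, and at $x=X$
\begin{equation}\label{data}
\psi/\psi'=X-x_0+o(1)\quad\text{in case (i)},\qquad\psi'/\psi=o(\omega)\quad\text{in case (ii)}.
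\end{equation}

On $[X,\infty)$, \eqref{tails} places $V+z\rho$ between two functions $-\tilde\omega^2+\tilde ze^{\delta x}$, where $\tilde\omega^2=\omega^2+O(e^{-X})$ and $\tilde z=z(1+O(e^{-X}))$. By Sturm comparison it suffices to count zeros for these two, with the data \eqref{data}. The tildes change the phase $\Theta$ below by $o(\omega)$, so we drop them.

With $\nu=2\omega/\delta$ and $y_0=2\sqrt z/\delta$, a complex solution of $\psi''=(ze^{\delta x}-\omega^2)\psi$ is
\[
Z(x)=\Gamma(1+i\nu)\,(y_0/2)^{-i\nu}\,I_{i\nu}(y_0e^{\delta x/2}).
\]
For $x\le X$ we have $Z=e^{i\omega x}(1+O(ze^{\delta x}))$, with the same error in the derivative. The Wronskian $\operatorname{Im}\bar ZZ'=\omega$ shows that $\arg Z$ is increasing. The large argument asymptotics of $I_{i\nu}$ give
\[
\arg Z(+\infty)=\arg\Gamma(1+i\nu)-\nu\log(y_0/2).
\]
No multiple of $2\pi$ appears, by continuity from $\nu=0$, where $Z>0$.

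The solution with data \eqref{data} is proportional to $\operatorname{Im}(e^{i\varphi}Z)$, with $\varphi+\arg Z(X)\in(0,\pi)$. Its number of zeros in $(X,\infty)$ is the number of $n\ge1$ with $n\pi<\Theta:=\varphi+\arg Z(+\infty)$.

In case (i), $\tan(\varphi+\omega X)=\omega(X-x_0+o(1))$. Since $(\omega X)^3=o(\omega)$, this gives $\varphi=-\omega x_0+o(\omega)$. Using $\arg\Gamma(1+i\nu)=-\gamma_E\nu+O(\nu^3)$, we obtain
\[
\Theta=\frac\omega\delta\Bigl[\log\frac{\delta^2}z-2\gamma_E-\delta x_0+o(1)\Bigr].
\]
In case (ii), $\varphi=\pi/2+o(1)$, and $\Theta=\pi/2+(\omega/\delta)\log(1/z)+o(1)$. By the oscillation theorem, $\gamma_n$ lies between any two values of $z$ at which the two comparison phases are both above, respectively both below, $n\pi$. This proves (i) and (ii).

\subsection{Roughness near $2$}

Let $e_n(z)$ be the $n$-th eigenvalue of $-\partial_x^2+V+z\rho$ on $L^2(dx)$. Then $\gamma_n>z$ exactly when $e_n(z)<0$. We show that, for fixed $K$ and $\omega^2-K\delta^{2/3}\le z\le\omega^2$,
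\begin{equation}\label{airy}
e_n(z)=z-\omega^2+\alpha_n(z\delta)^{2/3}+O(\delta).
\end{equation}
Part (iii) follows by taking $K$ large, since $\omega^2=|U(2)|+O(\delta)$.

For the upper bound, use the span of the first $n$ Dirichlet eigenfunctions of $-\partial_x^2+z\delta x$ on $x>0$. Their eigenvalues are $\alpha_j(z\delta)^{2/3}$. By \eqref{V0}, on $x>0$,
\[
V+z\rho\le z-\omega^2+z\delta x+Ce^{-\xi x}+C\delta^2x^2e^{\delta x}.
\]
The normalized eigenfunctions are $O(\delta^{1/2}x)$ and decay superexponentially on the scale $\delta^{-1/3}$. So the last two terms contribute $O(\delta)$ and $O(\delta^{4/3})$.

For the lower bound, \eqref{V0} gives, for small $\delta$,
\[
V+z\rho\ge\frac{d^2}8-o(1)\ge1\quad(x\le0),\qquad V+z\rho\ge z-\omega^2+z\delta x-C\delta\quad(x\ge0).
\]
We also have $\int_{-\infty}^0(\psi'^2+\psi^2)\ge\frac12\psi(0)^2+\frac12\int_{-\infty}^0\psi^2$. So $e_n$ is at least the smaller of $\frac12$ and $z-\omega^2-C\delta+(z\delta)^{2/3}E_n$. Here $(z\delta)^{2/3}E_n$ is the $n$-th eigenvalue of $-\partial_x^2+z\delta x$ on $x>0$ with the condition $\psi'(0)=\frac12\psi(0)$.

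After rescaling, this boundary condition tends to the Dirichlet one, so $E_n\to\alpha_n$. Moreover $\mathrm{Ai}(-E_n)=2(z\delta)^{1/3}\mathrm{Ai}'(-E_n)$, and the zeros of $\mathrm{Ai}$ are simple. Hence $E_n=\alpha_n+O(\delta^{1/3})$, which proves \eqref{airy}.\qed

\begin{thebibliography}{99}
\bibitem{AH} H. Arponen and P. Horvai, Dynamo effect in the Kraichnan magnetohydrodynamic turbulence, J. Stat. Phys. 129 (2007) 205; arXiv:nlin/0610023.
\bibitem{BGM} M. Bagnara, F. Grotto and M. Maurelli, Anomalous regularization in Kazantsev--Kraichnan model, arXiv:2411.09482.
\bibitem{BC} S. Boldyrev and F. Cattaneo, Magnetic-field generation in Kolmogorov turbulence, Phys. Rev. Lett. 92 (2004) 144501.
\bibitem{CSV} M. Coti Zelati, M. Sorella and D. Villringer, Smooth autonomous fast dynamo action on the three-torus, arXiv:2609.04153.
\bibitem{Efi} V. Efimov, Energy levels arising from resonant two-body forces in a three-body system, Phys. Lett. B 33 (1970) 563.
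\bibitem{GB} A. D. Gilbert and B. J. Bayly, Magnetic field intermittency and fast dynamo action in random helical flows, J. Fluid Mech. 241 (1992) 199.
\bibitem{GCS} A. Gruzinov, S. Cowley and R. Sudan, Small-scale-field dynamo, Phys. Rev. Lett. 77 (1996) 4342; arXiv:astro-ph/9611194.
\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964, Ch.~XI.
\bibitem{Hel} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{Kaz} A. P. Kazantsev, Enhancement of a magnetic field by a conducting fluid, Sov. Phys. JETP 26 (1968) 1031.
\bibitem{Kit} L. Kitchatinov, Small-scale dynamo for full spectrum of hydrodynamic turbulence in Kazantsev model, arXiv:2604.01718.
\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, J. Soviet Math. 16 (1981) 1233.
\bibitem{KA} R. M. Kulsrud and S. W. Anderson, The spectrum of random magnetic fields in the mean field dynamo theory of the galactic magnetic field, Astrophys. J. 396 (1992) 606.
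\bibitem{MMV} M. Martins Afonso, D. Mitra and D. Vincenzi, Kazantsev dynamo in turbulent compressible flows, Proc. R. Soc. A 475 (2019) 20180591.
\bibitem{MN} C. McSwiggen and J. Novak, Majorization and spherical functions, Int. Math. Res. Not. (2022).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.
\bibitem{Row} K. Rowan, An AI-discovered smooth random fast dynamo on $\mathbb T^3$, arXiv:2608.20105.
\bibitem{SBK} A. A. Schekochihin, S. A. Boldyrev and R. M. Kulsrud, Spectra and growth rates of fluctuating magnetic fields in the kinematic dynamo theory with large magnetic Prandtl numbers, Astrophys. J. 567 (2002) 828.
\bibitem{Ver} M. Vergassola, Anomalous scaling for passively advected magnetic fields, Phys. Rev. E 53 (1996) R3021.
\bibitem{Vin} D. Vincenzi, The Kraichnan--Kazantsev dynamo, J. Stat. Phys. 106 (2002) 1073.
\end{thebibliography}

\end{document}
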